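\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title[Homology manifolds]{Homology manifolds over a field are cohomology manifolds}
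\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of generalized manifolds relies on local connectedness in all degrees. This is known to follow from the condition on local homology when the space and the coefficients satisfy countability assumptions. We remove those assumptions: over any field, every homology manifold is a cohomology manifold, and over any principal ideal domain it is locally connected and locally orientable. Over the integers we obtain a cohomology manifold provided that $2^{\aleph_0}<2^{\aleph_1}$. Under the continuum hypothesis, we show that the corresponding statements for manifolds with boundary fail over finite fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection{} Generalized manifolds were introduced in order to isolate the local properties responsible for Poincar\'e duality \cite{Wi}. They have since appeared in many settings: see \cite{Bo} for transformation groups, \cite{BeM} for boundaries of groups, \cite{BFMW} for surgery, and \cite{Sc}, \cite{LV} for six functor formalisms.

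There are two classical ways to define them. Let $X$ be a locally compact Hausdorff space of finite cohomological dimension over a principal ideal domain $L$. Borel and Moore \cite{BM} attach to $X$ homology sheaves $\Hc_i(X;L)$, whose stalks are its local homology groups. The space is a \emph{homology $n$-manifold} if at every point $x$
\begin{equation}\label{local}
\Hc_n(X;L)_x\cong L \qquad\text{and}\qquad \Hc_i(X;L)_x=0 \quad\text{for } i\neq n .
\end{equation}
It is a \emph{cohomology $n$-manifold} if, in addition, it is cohomologically locally connected in all degrees (\emph{clc}) and the orientation sheaf $\Hc_n(X;L)$ is locally constant. The finiteness theorems of the subject, and Smith theory, are proved for this second class.

The problem we consider is whether the two classes coincide. Do the pointwise conditions (\ref{local}) already force local connectedness and local orientability?

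\subsubsection{} Let us recall what is known. Wilder conjectured that a clc homology manifold is locally orientable, and Bredon proved it \cite{Br1}. Kharlap \cite{Kh} and Mitchell \cite{Mi1} showed that the clc condition is itself automatic when $L$ is countable and $X$ satisfies a countability axiom; see \cite[V.16]{Br2} for an account. Recently Land and Volpe \cite{LV}, adapting an argument of Scholze \cite{Sc}, extended Bredon's theorem to connective ring spectra. They too assume a local contractibility condition, which plays the role of clc. To our knowledge, the problem has remained open for general spaces, over any coefficients.

The role of countability is easy to explain. Over a field, the stalk $\Hc_i(X;L)_x$ is the direct limit of the duals of the spaces $H^i_c(U;L)$, where $U$ runs over the neighbourhoods of $x$. For an inverse \emph{sequence} of vector spaces, the vanishing of such a limit implies that the sequence is essentially zero. For general inverse systems this is false: the subspaces of finite codimension in an infinite dimensional space are a counterexample. So there is no hope of arguing at one point at a time.

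\subsubsection{} Our main result (Theorem \ref{main}) solves the problem over every field.

\begin{theorem}\label{introfield}
Let $k$ be a field and $X$ a locally compact Hausdorff space of finite cohomological dimension over $k$. The following statements are equivalent:
\begin{enumerate}
\item $X$ is a cohomology $n$-manifold over $k$.
\item $X$ is a homology $n$-manifold over $k$.
\item The dualizing complex of $X$ is locally isomorphic to $k[n]$.
\end{enumerate}
\end{theorem}

The proof has two parts. To pass from (2) to (3), we write the dualizing complex by means of the Godement resolution. If $X$ were not locally connected, a generalized limit of idempotents would give a nonzero endomorphism of square zero, and a sheaf with one-dimensional stalks has none. The construction is modelled on the Arens product on a bidual \cite{Ar}. Local orientability then follows in a few lines, without appeal to Bredon's theorem.

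To pass from (3) to (1), we prove a converse to Verdier biduality (Theorem \ref{reflexive}): if a complex of sheaves is isomorphic to its double dual, then its restriction maps to relatively compact open sets have finite rank. Otherwise their ranks would form an infinite decreasing sequence of cardinals. Reflexivity has been studied as a finiteness condition for \'etale sheaves in \cite{GW}.

\subsubsection{} For other coefficients we obtain the following (Theorems \ref{pid} and \ref{integers}).

\begin{theorem}\label{intropid}
Let $X$ be a homology $n$-manifold over a principal ideal domain $L$. Then $X$ is locally connected and locally orientable. It is a cohomology $n$-manifold over $L$ in each of the following cases:
\begin{enumerate}
\item $L$ contains a field.
\item $L=\Z$, and $X$ is also a homology $n$-manifold over $\Q$.
\item $L=\Z$ and $2^{\aleph_0}<2^{\aleph_1}$.
\end{enumerate}
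\end{theorem}

Thus Wilder's conjecture holds with no hypothesis of local connectedness or countability. We do not know whether the cardinal inequality can be removed from (3), and we do not treat the clc condition over the remaining rings of mixed characteristic.

Finally, the absence of boundary matters. Mitchell \cite{Mi2} proved, under first countability, that the boundary of a homology manifold is a homology manifold. Assuming the continuum hypothesis, we construct over any finite field a compact homology $2$-manifold with boundary for which this fails, and whose first cohomology is infinite dimensional (Theorem \ref{boundary}). Apart from this construction and case (3) above, the paper uses no additional set-theoretic assumption.

\section{Sheaf-theoretic preliminaries}

We collect here the facts about duality and generalized manifolds that we need. Our references are \cite[V, VI]{Iv} and \cite{Br2}.

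\subsection{The dualizing complex}

\subsubsection{Notations} Throughout, $L$ is a principal ideal domain, $k$ is a field, and cohomology means sheaf cohomology. The space $X$ is locally compact Hausdorff and has \emph{finite cohomological dimension} over the ring in use: there is a $d$ such that $H^i_c(X;-)$ vanishes on all sheaves of modules for $i>d$.

For open sets, $V\Subset U$ means that $\overline V$ is a compact subset of $U$. If $A$ is a complex of $L$-modules, we put $A^*=\RHom_L(A,L)$. Tensor products of complexes are derived.

\subsubsection{} Let $\omega=\omega_X$ be the dualizing complex. Verdier duality is a natural isomorphism $\RHom(\F,\omega)\cong\RG_c(X;\F)^*$ for bounded complexes of sheaves $\F$. Put $D\F=\mathrm{R}\mathcal{H}om(\F,\omega)$. Restricting $\F$ to an open set $U$ or to a compact set $K$, and extending by zero, we get isomorphisms
\begin{align}
\RG(U;D\F)&\cong\RG_c(U;\F)^*, \label{open}\\
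\RG_K(X;D\F)&\cong\RG(K;\F)^*, \label{compact}
\end{align}
natural in $U$ and $K$. By the first one, $D\F$ is again bounded.

The \emph{homology sheaf} $\Hc_i(X;L)$ is the cohomology sheaf of $\omega=DL$ in degree $-i$. It is the sheaf associated with Borel--Moore homology, $U\mapsto H^{-i}(\RG_c(U;L)^*)$.

\subsubsection{}\label{godement} Over a field we will need an explicit model. Let $\Sc^\bullet$ be the Godement resolution \cite{Go} of the constant sheaf $k$, truncated by taking cocycles in a degree $d\geq1$ as above. It is a bounded c-soft resolution of $k$, and $\Sc^0(W)$ is the space of all functions $W\to k$. The formula
\[
\mathcal C_j(W)=\Hom_k\bigl(\Gamma_c(W;\Sc^j),k\bigr)
\]
defines a bounded complex of injective sheaves, with $\mathcal C_j$ in degree $-j$, which represents $\omega$ \cite[V.1, V.2]{Iv}. Its restriction maps are the transposes of extension by zero. Its differential $\partial$ is, up to sign, the transpose of the differential of $\Sc^\bullet$.

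\subsection{Homology and cohomology manifolds}

\subsubsection{} Given $x\in U$, write $\widetilde H^j(U;L)$ for the kernel of $H^j(U;L)\to H^j(\{x\};L)$. The space $X$ is \emph{clc over $L$} if, for every $j$, every $x$ and every open $U\ni x$, the map $\widetilde H^j(U;L)\to\widetilde H^j(W;L)$ is zero for some smaller open $W\ni x$.

\begin{definition}
We call $X$ a \emph{homology $n$-manifold} over $L$ if (\ref{local}) holds at every point. In this case $\omega\cong\Oc[n]$, where $\Oc=\Hc_n(X;L)$ is the \emph{orientation sheaf}, and $X$ is \emph{locally orientable} if $\Oc$ is locally constant. A \emph{cohomology $n$-manifold} is a homology $n$-manifold which is locally orientable and clc.
\end{definition}

By \cite[V.16.8]{Br2}, this agrees with the usual definition of cohomology manifolds through compactly supported cohomology. Some authors include local orientability in the definition of a homology manifold; we do not.

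\subsubsection{} We say that $X$ has \emph{Wilder's property} over $L$ if $H^j(U;L)\to H^j(V;L)$ has finitely generated image for all $j$ and all $V\Subset U$. It is equivalent to ask this of the maps $H^j(K';L)\to H^j(K;L)$, for $K$ and $K'$ compact and $K\subset\Int K'$, because a map of either kind factors through one of the other kind. The following observation is classical.

\begin{lemma}\label{wilder}
Wilder's property implies that $X$ is clc.
\end{lemma}

\begin{proof}
Take $x\in V\Subset U$. The image of $\widetilde H^j(U;L)$ in $\widetilde H^j(V;L)$ is finitely generated. Since $\varinjlim_{W\ni x}\widetilde H^j(W;L)=0$, all its generators vanish on some neighbourhood of $x$.
\end{proof}

\section{Reflexive complexes}

In this section we show that, over a field, biduality forces finiteness. The method is to compare a restriction map with its double dual along a one-parameter family of open sets. We will use it again over the integers.

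\subsection{Scales of open sets}

\subsubsection{} For morphisms $u,v$ in the derived category of $L$, write $u\preceq v$ if $u=avb$ for some $a,b$. Then $u^*\preceq v^*$, and the image of $H^j(u)$ is a subquotient of the image of $H^j(v)$.

\subsubsection{}\label{scale} Fix $V\Subset U$. Choose a continuous function $h:X\to[0,1]$ which is $0$ on $V$ and $1$ outside a compact subset of $U$. Put $W_t=\{h<t\}$, so that
\[
V\subset W_s\Subset W_t\subset U \qquad\text{for } 0<s<t<1 .
\]
By an \emph{interval} we mean $J=[s,t]$ with $0<s<t<1$. We write $J'\Subset J$ if $J'$ lies in the interior of $J$. Each interval gives a restriction map and an extension map
\[
r_\F(J):\RG(W_t;\F)\to\RG(W_s;\F),\qquad e_\F(J):\RG_c(W_s;\F)\to\RG_c(W_t;\F).
\]
A subdivision of $J$ expresses each of them as a composite. In particular $r_\F(J)\preceq r_\F(J')$ and $e_\F(J)\preceq e_\F(J')$ when $J'\subset J$. The restriction $\RG(U;\F)\to\RG(V;\F)$ factors through every $r_\F(J)$.

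\begin{lemma}\label{interleave}
Let $\F$ be a bounded complex of sheaves of $L$-modules. Then:
\begin{enumerate}
\item $e_\F(J)^*\cong r_{D\F}(J)$.
\item $r_\F(J)^*\preceq e_{D\F}(J')$ whenever $J'\Subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is (\ref{open}). For the second, let $J=[s,t]$ and $J'=[s',t']$, and let $K$ and $K'$ be the closures of $W_s$ and $W_{t'}$. Then
\[
W_s\subset K\subset W_{s'}\subset W_{t'}\subset K'\subset W_t .
\]
Hence $r_\F(J)$ factors through $\RG(K';\F)\to\RG(K;\F)$. By (\ref{compact}), the dual of this last map is the composite
\[
\RG_K(X;D\F)\to\RG_c(W_{s'};D\F)\to\RG_c(W_{t'};D\F)\to\RG_{K'}(X;D\F),
\]
whose middle arrow is $e_{D\F}(J')$.
\end{proof}

\subsection{The finiteness theorem}

\subsubsection{} Recall that the dual of a vector space of infinite dimension $\kappa$ has dimension at least $2^\kappa$, by the Erd\H{o}s--Kaplansky theorem.

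\begin{theorem}\label{reflexive}
Let $\F$ be a bounded complex of sheaves of $k$-vector spaces such that $\F\cong DD\F$. Then $H^j(U;\F)\to H^j(V;\F)$ has finite rank for all $j$ and all $V\Subset U$.
\end{theorem}

\begin{proof}
Suppose that the rank is infinite. With the notation of \ref{scale}, the rank $\rho(J)$ of $H^j(r_\F(J))$ is then infinite for every interval $J$. If $J'\Subset J$, Lemma \ref{interleave} gives
\[
r_\F(J)^{**}\preceq e_{D\F}(J')^*\cong r_{DD\F}(J')\cong r_\F(J').
\]
The image of $H^j(r_\F(J)^{**})$ is the double dual of the image of $H^j(r_\F(J))$. Therefore $\rho(J)<\rho(J')$. Any sequence of intervals $J_1\Subset J_2\Subset\cdots$ now yields cardinals $\rho(J_1)>\rho(J_2)>\cdots$, which is impossible.
\end{proof}

\section{Homology manifolds over a field}

In order to apply Theorem \ref{reflexive} to a homology manifold, we must know that its orientation sheaf is locally constant. We prove this by studying the endomorphisms of that sheaf, and then deduce the main theorem.

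\subsection{Local connectedness}

\subsubsection{} The first step is carried out on the complex $\mathcal C_\bullet$ of \ref{godement}.

\begin{proposition}\label{connected}
A homology manifold over a field is locally connected.
\end{proposition}

\begin{proof}
Let $K\subset X$ be compact, let $U=\Int K$, and let $C\subset U$ be compact. We claim that only finitely many components of $K$ meet $C$.

The claim suffices. Indeed, take $C$ to be a neighbourhood of a point $x$. Removing from $\Int C$ the finitely many other components that meet it, we see that the component of $x$ in $K$ is a neighbourhood of $x$. So every point has arbitrarily small connected neighbourhoods.

Suppose the claim is false. Distinct components of $K$ are separated by clopen subsets of $K$. By splitting $K$ repeatedly, we find pairwise disjoint clopen subsets $E_1,E_2,\dots$ of $K$ and points $x_i\in E_i\cap C$. The characteristic function $\chi_i$ of $E_i\cap U$ is locally constant on $U$, so multiplication by $\chi_i$ is an endomorphism of the complex $\Sc^\bullet|_U$.

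Let $\delta_i\in k^\N$ be the $i$-th unit vector. Choose linear forms $\ell,\lambda:k^\N\to k$ such that
\[
\ell(1,1,1,\dots)=1,\qquad \ell(\delta_i)=0,\qquad \lambda(\delta_i)=1\qquad\text{for all } i .
\]
For $W\subset U$ open, $z\in\mathcal C_j(W)$ and $f\in\Gamma_c(W;\Sc^j)$, put
\[
(\Phi z)(f)=\ell\bigl(z(\chi_1f),\,z(\chi_2f),\,\dots\bigr).
\]
This formula is compatible with restrictions and with $\partial$. So $\Phi$ is an endomorphism of the complex of sheaves $\mathcal C_\bullet|_U$. For each $m$,
\[
(\Phi z)(\chi_mf)=z(\chi_mf)\,\ell(\delta_m)=0,
\]
and hence $\Phi^2=0$. The stalks of $\Oc$ are one-dimensional, so $\Phi$ induces zero on $\Oc|_U$. As this is the only cohomology sheaf, $\Phi$ is zero in the derived category. Since $\mathcal C_\bullet|_U$ is a bounded complex of injective sheaves, there is a homotopy $\theta$ of sheaves with $\Phi=\partial\theta+\theta\partial$.

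Now define $z\in\mathcal C_0(U)$ by
\[
z(f)=\lambda\bigl(f(x_1),f(x_2),\dots\bigr).
\]
Then $z(\chi_mf)=f(x_m)$, and therefore $(\Phi z)(f)=\ell\bigl(f(x_1),f(x_2),\dots\bigr)$. The section $z$ vanishes on $U\setminus C$, and so does $w=\theta z$. Moreover $\Phi z=\partial w$, because $\mathcal C_{-1}=0$.

Let $f\in\Gamma_c(U;\Sc^0)$ be the characteristic function of a compact neighbourhood of $C$ in $U$. It is constant near $C$, so its coboundary $df$ has compact support in $U\setminus C$. We conclude that
\[
1=\ell(1,1,\dots)=(\Phi z)(f)=\pm\, w(df)=0,
\]
a contradiction.
\end{proof}

\subsection{The orientation sheaf}

\subsubsection{} Local connectedness allows us to compute all the endomorphisms of $\Oc$.

\begin{proposition}\label{orientable}
Let $X$ be a homology manifold over $k$ and $U\subset X$ a connected open set. A nonzero section of $\Oc$ over $U$ has nonzero germ at every point of $U$. Consequently $X$ is locally orientable.
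\end{proposition}

\begin{proof}
We may assume that $U$ is not empty. By (\ref{open}) and (\ref{compact}),
\[
\End(\Oc|_U)=H^0(U;D\omega)\cong H^0_c(U;\omega)^*,\qquad
H^0_c(U;\omega)\cong\varinjlim_{K}H^0(K;k)^*,
\]
where $K$ runs over the compact subsets of $U$. The space $U$ is connected, locally compact and, by Proposition \ref{connected}, locally connected. Hence each of its compact subsets is contained in a compact connected one. It follows that $\End(\Oc|_U)$ is one-dimensional.

Let $s\in\Oc(U)$ be nonzero. Its support $Z$ is a nonempty closed subset of $U$, and the morphism $s:k_U\to\Oc|_U$ factors through $k_Z$. The composite
\[
k_Z\longrightarrow\Oc|_U\longrightarrow(\Oc|_U)_Z
\]
is an isomorphism on stalks. So $k_Z$ is the image of a nonzero idempotent of $\End(\Oc|_U)=k$. This idempotent must be the identity, and therefore $Z=U$.

Finally, every point has a connected open neighbourhood $U$ carrying a nonzero section. That section is an isomorphism $k_U\to\Oc|_U$.
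\end{proof}

\subsection{Characterization}

\subsubsection{} We can now combine the previous results.

\begin{theorem}\label{main}
Let $X$ be a locally compact Hausdorff space of finite cohomological dimension over a field $k$. The following statements are equivalent:
\begin{enumerate}
\item $X$ is a cohomology $n$-manifold over $k$.
\item $X$ is a homology $n$-manifold over $k$.
\item The dualizing complex of $X$ is locally isomorphic to $k[n]$.
\end{enumerate}
If they hold, then $H^j(U;k)\to H^j(V;k)$ and $H^j_c(V;k)\to H^j_c(U;k)$ have finite rank for all $j$ and all $V\Subset U$.
\end{theorem}

\begin{proof}
(1) implies (2) by definition, and (2) implies (3) by Proposition \ref{orientable}.

Assume (3). Then $X$ is a locally orientable homology $n$-manifold. The canonical map $k\to\mathrm{R}\mathcal{H}om(\omega,\omega)=D\omega$ is an isomorphism, as can be checked locally. Since $Dk=\omega$, Theorem \ref{reflexive} applies to both $k$ and $\omega$. In the first case it gives Wilder's property, and hence (1) by Lemma \ref{wilder}. In the second case, together with (\ref{open}), it gives the assertion about compact supports.
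\end{proof}

\subsubsection{} Taking $V=U=X$, we obtain

\begin{corollary}\label{finite}
Let $X$ be a compact homology $n$-manifold over $k$. Then $\Oc$ is a local system, and $H^j(X;k)$ is finite dimensional, with dual $H^{n-j}(X;\Oc)$.
\end{corollary}

\section{Examples}

Homology manifolds need not be first countable: a simple example is the closed long ray with its two end points identified. In this section we construct a more intricate one, and use it to show that our results do not extend to manifolds with boundary. We assume the continuum hypothesis throughout the section.

\subsection{A homology surface containing $\beta\N$}

\subsubsection{} We need the following facts about the $2$-sphere.
\begin{enumerate}
\item[(a)] The quotient of $S^2$ by an upper semicontinuous decomposition into points, arcs and closed discs is homeomorphic to $S^2$ \cite{Moo}.
\item[(b)] A homeomorphism between compact totally disconnected subsets of $S^2$ extends to $S^2$ \cite[Ch.~13]{Moi}.
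\item[(c)] The inverse limit of a sequence of $2$-spheres and surjective maps with connected fibres is a $2$-sphere. Indeed, such maps are uniform limits of homeomorphisms \cite{Yo}, so Brown's theorem \cite{Bro} applies.
\end{enumerate}
Call a map of compact Hausdorff spaces \emph{acyclic} if all its fibres have the $k$-cohomology of a point. By the Vietoris--Begle theorem and the continuity of cohomology, acyclic maps are stable under composition and under inverse limits.

\begin{proposition}\label{sigma}
There is a compact homology $2$-manifold $\Sigma$ over $k$ which contains the Stone--\v{C}ech compactification $\beta\N$.
\end{proposition}

\begin{proof}
By the continuum hypothesis, the power set of $\N$ is the union of a continuous increasing chain of countable Boolean subalgebras, indexed by $\alpha<\omega_1$. We start the chain with the algebra of finite and cofinite sets. The Stone spaces $C_\alpha$ are metrizable zero-dimensional compactifications of $\N$, with $C_0=\N\cup\{\infty\}$ and $\varprojlim C_\alpha=\beta\N$.

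We construct an inverse system of $2$-spheres $\Sigma_\alpha\supset C_\alpha$ and acyclic maps which extends the system of the $C_\alpha$. We also require that each $\Sigma_\alpha\to\Sigma_0$ be one-to-one over $\Sigma_0\setminus\{\infty\}$. Start with any embedding $C_0\subset\Sigma_0$. At a countable limit ordinal take the inverse limit, which is a sphere by (c).

Suppose $\Sigma_\alpha$ is given, and let $q:C_{\alpha+1}\to C_\alpha$ be the projection. Choose embeddings $a:C_\alpha\to\R$ and $b:C_{\alpha+1}\to\R$. Use $(aq,b)$ to embed $C_{\alpha+1}$ in the one-point compactification $\Sigma_{\alpha+1}$ of $\R^2$. The convex hull of each fibre of $q$ is a point or a vertical segment. The union of these hulls is compact and they lie on distinct vertical lines, so collapsing each of them is an upper semicontinuous decomposition. By (a) the quotient is a sphere, in which the image of $C_{\alpha+1}$ is a copy of $C_\alpha$. By (b) we may identify the quotient with $\Sigma_\alpha$ so that the quotient map extends $q$. Its nontrivial fibres lie over $C_\alpha\setminus\N$, and hence over $\infty$.

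Let $\Sigma=\varprojlim\Sigma_\alpha\supset\beta\N$, with its acyclic projections $\pi_\alpha$. As an inverse limit of $2$-dimensional compact spaces, $\Sigma$ has dimension at most $2$. The sets $\pi_\alpha^{-1}(B)$, for $\alpha<\omega_1$ and $B\subset\Sigma_\alpha$ an open disc, form a basis $\mathcal B$ of $\Sigma$. For $W\in\mathcal B$, acyclicity shows that $H^*_c(W;k)$ is $k$, placed in degree $2$.

Two members $W'\subset W$ of $\mathcal B$ are the preimages of open sets $O'\subset O$ of a single sphere $\Sigma_\alpha$. These sets have $H^2_c\cong k$, so they are nonempty and connected. Hence $H^2_c(W';k)\to H^2_c(W;k)$ is an isomorphism. Passing to duals and to the limit, we get (\ref{local}) with $n=2$.
\end{proof}

\subsection{Manifolds with boundary}

\subsubsection{} A \emph{homology $n$-manifold with boundary} is defined as before, except that the stalks of $\Hc_n$ are also allowed to vanish. Its \emph{boundary} is the set of points where they do.

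\begin{theorem}\label{boundary}
Assume the continuum hypothesis, and let $k$ be a finite field. There is a compact homology $2$-manifold with boundary $X$ over $k$ such that $H^1(X;k)$ is infinite dimensional and the boundary of $X$ is not a homology manifold.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Take a sequence of disjoint closed round discs in $S^2$ which converges to a point outside all of them. Let $X_0$ be the complement of their interiors. By (a) and (b), collapsing the boundary circles gives a map $X_0\to\Sigma_0$ whose fibres are circles over $\N$ and points elsewhere. Put
\[
X=\Sigma\times_{\Sigma_0}X_0,
\]
and let $g:X\to\Sigma$ be the projection. Its fibres are again circles over $\N$ and points elsewhere. So $X$ has finite cohomological dimension, by the Leray spectral sequence. Near $g^{-1}(\N)$ the space $X$ is an ordinary surface with boundary, and its local homology vanishes along these circles.

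We have $g_*k=k$, while $R^1g_*k$ is the extension by zero of the constant sheaf $k$ on the discrete set $\N$. For $W\in\mathcal B$, the Leray spectral sequence with compact supports therefore reduces to a natural exact sequence
\[
0\to H^1_c(g^{-1}W)\to\bigoplus_{i\in W\cap\N}k\xrightarrow{\ \sigma\ }H^2_c(W)\to H^2_c(g^{-1}W)\to0,
\]
and the other groups $H^j_c(g^{-1}W)$ vanish.

The map $\sigma$ is nonzero on each summand. To see this, let $W'\subset W$ be the preimage of a small disc around $i$ in $\Sigma_0$ which meets $C_0$ only at $i$. Then $g^{-1}W'$ is a connected surface with nonempty boundary, so $H^2_c(g^{-1}W')=0$. Hence the $i$-th summand maps onto $H^2_c(W')\cong H^2_c(W)$.

Let $y\in\Sigma\setminus\N$, and let $x$ be the point over it. The sets $g^{-1}W$, for $y\in W\in\mathcal B$, form a basis of neighbourhoods of $x$. Dualizing and passing to the limit, we obtain an exact sequence
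\[
0\to\Hc_2(X;k)_x\to k\to\varinjlim_{W\ni y}k^{W\cap\N}\to\Hc_1(X;k)_x\to0,
\]
and the other stalks vanish. If $y\notin\beta\N$, the limit is zero, and (\ref{local}) holds at $x$. If $y$ is a free ultrafilter on $\N$, the limit is the corresponding ultrapower of $k$. This is $k$ itself, because $k$ is finite. The middle map sends a generator to the class of a sequence with no zero entry, so it is an isomorphism. In this case all the local homology at $x$ vanishes.

Thus $X$ is a homology $2$-manifold with boundary $g^{-1}(\beta\N)$. This boundary is compact and has infinitely many components, so it is not locally connected. By Proposition \ref{connected}, it is not a homology manifold. Finally, the Leray spectral sequence over the whole of $\Sigma$ identifies $H^1(X;k)$ with the kernel of a map $\bigoplus_\N k\to H^2(\Sigma;k)=k$.
\end{proof}

\begin{remark}
All the local homology groups of this space are finite, and yet it does not have Wilder's property. So Theorem \ref{main} cannot be deduced from the finiteness of local homology alone.
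\end{remark}

\section{Varying the coefficients}

We now pass from fields to principal ideal domains; compare \cite{Ra}. Local orientability carries over by reduction modulo primes. The clc condition over $\Z$ requires a refinement of the argument of Theorem \ref{reflexive}.

\subsection{Principal ideal domains}

\subsubsection{} We begin with the statements which follow directly from the case of fields.

\begin{theorem}\label{pid}
Let $X$ be a homology $n$-manifold over $L$. Then $X$ is locally connected and locally orientable, and it is a cohomology $n$-manifold over $L/p$ for every prime element $p$. If $L$ contains a field, then $X$ is a cohomology $n$-manifold over $L$.
\end{theorem}

\begin{proof}
We may assume that $L$ is not a field. Let $k=L/p$. There is a natural isomorphism
\[
\RHom_k\bigl(\RG_c(U;k),k\bigr)\cong\RG_c(U;L)^*\otimes_Lk .
\]
Since the stalks of $\Oc$ are free, it shows that $X$ is a homology $n$-manifold over $k$, with orientation sheaf $\Oc/p\Oc$. So $X$ is locally connected and is a cohomology manifold over $k$.

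Given $x\in X$, choose a connected open neighbourhood $U$ and a section $s\in\Oc(U)$ which generates $\Oc_x$. For every $p$, Proposition \ref{orientable} shows that the image of $s$ in $\Oc/p\Oc$ vanishes nowhere on $U$. Thus no germ $s_y\in\Oc_y\cong L$ is divisible by a prime, and $s:L_U\to\Oc|_U$ is an isomorphism.

Suppose that $L$ contains a field $k_0$. For a compact set $K$ and a $k_0$-vector space $M$, we have $H^j(K;M)=H^j(K;k_0)\otimes_{k_0}M$. Hence Wilder's property passes from $L/p$ to $k_0$, and from $k_0$ to $L$. We conclude by Lemma \ref{wilder}.
\end{proof}

\subsection{The integers}

\subsubsection{} Our last result is the following.

\begin{theorem}\label{integers}
Let $X$ be a homology $n$-manifold over $\Z$. Assume that $X$ is also a homology $n$-manifold over $\Q$, or that $2^{\aleph_0}<2^{\aleph_1}$. Then $X$ is a cohomology $n$-manifold over $\Z$.
\end{theorem}

The statement is local, so by Theorem \ref{pid} we may assume that $\omega\cong\Z[n]$. Fix $V\Subset U$ and a scale as in \ref{scale}, and write $r=r_\Z$ and $e=e_\Z$. These are maps of bounded complexes. Up to shifts, Lemma \ref{interleave} reads
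\begin{equation}\label{selfdual}
e(J)^*\cong r(J),\qquad r(J)^*\preceq e(J')\quad\text{for } J'\Subset J .
\end{equation}
For a morphism $u$ of bounded complexes, let $|u|$ be the cardinality of the image of the map induced on total cohomology. We will first show that $|r(J)|$ and $|e(J)|$ are countable, and then improve countability to finite generation.

\subsubsection{} The next lemma lets us change coefficients at the cost of shrinking the interval.

\begin{lemma}\label{three}
Let $0\to G_1\to G_2\to G_3\to0$ be an exact sequence of abelian groups. Put either $P_i=-\otimes G_i$ for all $i$, or $P_i=\RHom(-,G_i)$ for all $i$. Let $u$ be $r$ or $e$, let $J'\Subset J$, and let $\{a,b,c\}=\{1,2,3\}$. Then there is an interval $I$ such that
\[
|P_au(J)|\leq|P_bu(J')|\cdot|P_cu(I)| .
\]
\end{lemma}

\begin{proof}
Consider exact sequences of groups $A'_i\to A_i\to A''_i$, for $i=0,1,2$, with a morphism from each sequence to the next. The kernel $N$ of $A_0\to A''_1$ has index at most $\#\operatorname{im}(A''_0\to A''_1)$. The image of $N$ in $A_1$ comes from $A'_1$. Hence
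\[
\#\operatorname{im}(A_0\to A_2)\leq\#\operatorname{im}(A''_0\to A''_1)\cdot\#\operatorname{im}(A'_1\to A'_2).
\]
Apply this to the long exact cohomology sequences, with $P_a$ in the middle. The interval $J$ is subdivided into $J'$ and one interval on each side of it. We take for $I$ the side which makes the two maps compose in the required order.
\end{proof}

\begin{lemma}\label{small}
For $u=r$ or $e$, and for every interval $J$,
\[
|u(J)\otimes\Q/\Z|\leq\aleph_0\qquad\text{and}\qquad|\RHom(u(J),\widehat\Z)|\leq2^{\aleph_0}.
\]
\end{lemma}

\begin{proof}
By Theorems \ref{pid} and \ref{main}, $|u(J)\otimes\Z/p|$ is finite for all $J$ and all primes $p$. By Lemma \ref{three} and induction on $m$, the same holds for $|u(J)\otimes\Z/m|$. The first bound follows by passing to the direct limit.

We have $\widehat\Z=\Hom(\Q/\Z,\Q/\Z)$, and $\Q/\Z$ is injective. So there is a natural isomorphism $\RHom(A,\widehat\Z)\cong\Hom(A\otimes\Q/\Z,\Q/\Z)$. The second image is therefore the group of characters of the first.
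\end{proof}

\begin{proposition}\label{countable}
Under either hypothesis of Theorem \ref{integers}, $|r(J)|$ and $|e(J)|$ are countable for every $J$.
\end{proposition}

\begin{proof}
Let $u$ be $r$ or $e$, and let $J''\Subset J'\Subset J$. Apply Lemmas \ref{three} and \ref{small} to the sequences $\Z\to\Q\to\Q/\Z$ and $\Z\to\widehat\Z\to\widehat\Z/\Z$. We get
\begin{align}
|u(J)|&\leq\aleph_0\cdot|u(J')\otimes\Q|, \label{first}\\
|\RHom(u(J'),\widehat\Z/\Z)|&\leq2^{\aleph_0}\cdot|u(J'')^*|. \label{second}
\end{align}

Suppose first that $X$ is a homology manifold over $\Q$. Compactly supported cohomology and the cohomology of compact sets commute with $-\otimes\Q$. Also, $r(J')$ factors through the restriction map of a compact pair $K\subset\Int K'$. So Theorem \ref{main} shows that $u(J')\otimes\Q$ has finite rank, and (\ref{first}) gives the result.

Suppose now that $2^{\aleph_0}<2^{\aleph_1}$. Put $m(J)=\max(|r(J)|,|e(J)|)$. Assume that $m(J)$ is uncountable, and choose $u$ with $m(J)=|u(J)|$. Given $J_0\Subset J$, choose $J_0\Subset J''\Subset J'\Subset J$.

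By (\ref{first}), the image $E$ of $u(J')\otimes\Q$ on cohomology has dimension at least $m(J)$. The group $\widehat\Z/\Z$ is a nonzero $\Q$-vector space. So the left side of (\ref{second}) is the cardinality of $\Hom(E,\widehat\Z/\Z)$, which is at least $2^{m(J)}$. On the other hand, $|u(J'')^*|\leq m(J_0)$ by (\ref{selfdual}). Hence
\[
2^{m(J)}\leq2^{\aleph_0}\cdot m(J_0).
\]
Since $2^{m(J)}\geq2^{\aleph_1}>2^{\aleph_0}$, it follows that $m(J_0)>m(J)$.

Choose intervals $J_1\Subset J_2\Subset\cdots$ inside $J$. Each $m(J_i)$ is at least $m(J)$, so it is uncountable. What we have just proved gives $m(J_1)>m(J_2)>\cdots$, a contradiction.
\end{proof}

\subsubsection{} The remaining step belongs to the countable theory, and is in the spirit of \cite{Kh} and \cite{Mi1}. We need it in the following form.

\begin{lemma}\label{factor}
Let $u$ and $v$ be composable morphisms in the bounded derived category of $\Z$. If $|u|$ and $|v|$ are countable, then $vu$ factors through a bounded complex with countable cohomology.
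\end{lemma}

\begin{proof}
Split each complex as the sum of its shifted cohomology groups. Write $u=u_0+u_1$ and $v=v_0+v_1$, where the first summands are the $\Hom$ components and the second are the $\operatorname{Ext}^1$ components. Since $\operatorname{Ext}^2$ vanishes, $vu=v_0u+v_1u_0$. Each of $u_0$ and $v_0$ factors through its image, which is a countable graded group.
\end{proof}

\begin{lemma}\label{baire}
Let $w:M\to N$ be a morphism between bounded complexes with countable cohomology. If $H^j(w^*)$ has countable image, then its image is finitely generated.
\end{lemma}

\begin{proof}
Represent $w$ by a chain map between bounded complexes of countable free abelian groups. With the product topology, $w^*$ is a continuous map of complexes of Polish groups. The $j$-cocycles of $N^*$ form a closed subgroup $Z$ of some $\Z^S$, with $S$ countable.

Let $Z'\subset Z$ be the subgroup of cocycles which $w^*$ sends to coboundaries. It is analytic, so it has the Baire property \cite[21.6]{Ke}. It has countable index, so it is not meagre in $Z$. By Pettis' theorem \cite[9.9]{Ke}, it is open. Thus $Z'$ contains the kernel of $Z\to\Z^{S_0}$ for some finite $S_0\subset S$, and $Z/Z'$ is finitely generated.
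\end{proof}

\subsubsection{} We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{integers}]
Subdivide an interval $J$ into five consecutive intervals $J_1,\dots,J_5$, and write $e(J)=e_5e_4e_3e_2e_1$ accordingly. By Proposition \ref{countable} and Lemma \ref{factor}, the maps $e_2e_1$ and $e_5e_4$ factor through bounded complexes $M$ and $N$ with countable cohomology. Composing through $e_3$, we obtain $w:M\to N$ with $e(J)\preceq w\preceq e_3$. By (\ref{selfdual}), up to a shift,
\[
r(J)\preceq w^*\preceq r(J_3).
\]
So $|w^*|$ is countable. By Lemma \ref{baire}, $w^*$ has finitely generated image on cohomology. The same then holds for $r(J)$, and hence for $\RG(U;\Z)\to\RG(V;\Z)$. Therefore $X$ has Wilder's property over $\Z$, and it is clc by Lemma \ref{wilder}.
\end{proof}

\end{document}
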